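\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathscr N}
\newcommand{\HH}{\mathscr H}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\bo}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\dr}{\frac{d\mathbf r}{\mathbf r}}
\newcommand{\Har}{H^1_{area,\boldsymbol\varphi}(\mathscr N)}

\begin{document}

\title[Atomic decomposition by harmonic means]{Atomic decomposition of the
flag-like Hardy space by harmonic means of the area function}
\author{Claude}
\date{Autonomous unpublished manuscript}

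\begin{abstract}
Wang and Wu proved an atomic decomposition of the flag-like Hardy space on a
nilpotent group $\NN$ of step two, a quotient of the product of three Heisenberg
groups. We give a short proof of their theorem, with the same atoms. The upper
half space is cut along the level sets of the harmonic mean of the area function
over tubes. The estimate of the coefficients then follows from one exact identity,
Jensen's inequality and the Hardy-Littlewood maximal theorem on the Heisenberg
group. No stopping argument for shards, Littlewood-Paley theorem, fractal tiling
theorem or regrouping of particles is needed, and the function is not assumed to
be square integrable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n_1,n_2,n_3$ be positive integers with sum $N$, and write
$\bz=(\bz_1,\bz_2,\bz_3)\in\mathbb C^N$ with $\bz_\mu\in\mathbb C^{n_\mu}$. The
Shilov boundary of the {\it Siegel domain}
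\[
 \mathcal D=\left\{(\bz,\mathbf w)\in\mathbb C^N\times\mathbb C^2;\
 \operatorname{Im}w_\mu>|\bz_\mu|^2+|\bz_3|^2,\ \mu=1,2\right\}
\]
can be identified with the group $\NN=\mathbb C^N\times\mathbb R^2$ with the law
\[
 (\bz,\bt)(\bz',\bt')=(\bz+\bz',\,t_1+t_1'+\Phi_1+\Phi_3,\,t_2+t_2'+\Phi_2+\Phi_3),
 \qquad \Phi_\mu=2\operatorname{Im}\langle\bz_\mu,\bz_\mu'\rangle .
\]
Let $\HH_\mu=\mathbb C^{n_\mu}\times\mathbb R$ be the Heisenberg group with the
law $(\bz_\mu,t)(\bz_\mu',t')=(\bz_\mu+\bz_\mu',t+t'+\Phi_\mu)$. Then $\NN$ is the
image of the {\it lifting group} $\tilde\NN=\HH_1\times\HH_2\times\HH_3$ under the
homomorphism
\[
 \pi(\bz,t_1,t_2,t_3)=(\bz,t_1+t_3,t_2+t_3).
\]
On each of these groups the Lebesgue measure is left and right invariant.

Multi-parameter atoms go back to Chang-Fefferman \cite{CF80,CF82}. For the flag
structure of M\"uller-Ricci-Stein \cite{MRS} on the Heisenberg group, Hardy spaces
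were introduced by Han-Lu-Sawyer \cite{HLS} and decomposed into atoms by
Chen-Cowling-Lee-Li-Ottazzi \cite{CCLLO}. To study the Cauchy-Szeg\H o projection
of $\mathcal D$, Wang-Wu \cite{WW} developed a tri-parameter theory on $\NN$, which
culminates in an atomic decomposition \cite[Theorem 1.5]{WW}. A Euclidean analogue
was later obtained by Fu-Li-Liang-Wang-Wu \cite{FLLWW}, and Haar systems on $\NN$ by
Li-Liang-Wick-Wu-Wu \cite{LLWWW}. Our purpose is to give a simpler proof of the
theorem of Wang and Wu. We begin with the notions in its statement.

Let $\tau_\mu:\HH_\mu\to\NN$ be the restriction of $\pi$ to the $\mu$-th factor.
Let $Y_{\mu j}$, $1\le j\le2n_\mu$, be the left invariant vector fields on $\HH_\mu$
that agree at the origin with the real coordinate derivatives in $\bz_\mu$, and let
$X_{\mu j}=d\tau_\mu(Y_{\mu j})$ be the corresponding left invariant fields on
$\NN$. The {\it sub-Laplacians} are $\widetilde\triangle_\mu=-\sum_jY_{\mu j}^2$ and
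$\triangle_\mu=-\sum_jX_{\mu j}^2$. The {\it ball} of radius $r$ in $\HH_\mu$ is
$B_\mu(r)=(-r,r)^{2n_\mu}\times(-r^2,r^2)$. For $\br\in\mathbb R_+^3$ with
$r_1>r_2$, the {\it tube} $T(\bg,\br)=\bg T(\bo,\br)$ is given by
\[
 T(\bo,\br)=\prod_{\mu=1}^3(-r_\mu,r_\mu)^{2n_\mu}\times
 \left\{\bt;\ |t_1-t_2|<r_1^2,\ |t_2|<\max(r_2^2,r_3^2)\right\}.
\]
For $r_1\le r_2$ the indices $1$ and $2$ are interchanged.

For $\varphi^{(\mu)}\in L^1(\HH_\mu)$, put
$\varphi^{(\mu)}_r(\bz_\mu,t)=r^{-2n_\mu-2}\varphi^{(\mu)}(\bz_\mu/r,t/r^2)$ and
\begin{equation}\label{eq:phi}
 \varphi_\br(\bz,\bt)=\int_{\mathbb R}\varphi^{(1)}_{r_1}(\bz_1,t_1-s)\,
 \varphi^{(2)}_{r_2}(\bz_2,t_2-s)\,\varphi^{(3)}_{r_3}(\bz_3,s)\,ds .
\end{equation}
The same notation is used for other triples of functions. We call $\psi^{(\mu)}$ a
{\it w-inverse} of $\varphi^{(\mu)}$ if, for every $F\in L^2(\HH_\mu)$,
\begin{equation}\label{eq:w-inverse}
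 \lim_{k\to\infty}\int_{1/k}^kF*\varphi^{(\mu)}_r*\psi^{(\mu)}_r\,\frac{dr}r=F
 \qquad\text{in }L^2(\HH_\mu).
\end{equation}
Equip $\NN_+=\NN\times\mathbb R^3_+$ with the measure $d\nu=d\bh\,\dr$, where
$\dr=\prod_\mu\frac{dr_\mu}{r_\mu}$. For a Borel function $u$ on $\NN_+$, set
\[
 \mathcal Au(\bg)=\left(\int_{\NN_+}|u(\bh,\br)|^2\,
 \frac{\one_{T(\bg,\br)}(\bh)}{|T(\bo,\br)|}\,d\nu\right)^{1/2}.
\]
The {\it area function} of $f\in L^1(\NN)$ is $\mathcal Au$ with
$u(\bh,\br)=f*\varphi_\br(\bh)$. The {\it Hardy space} $\Har$ consists of those
$f\in L^1(\NN)$ for which $\|f\|_{\Har}:=\|\mathcal Au\|_1$ is finite.

The dyadic rectangles of this theory are the {\it shards} $R$, each of which has an
{\it enlargement} $R^*$. Both are written out in Section \ref{sec:shards}. For an
open set $E$, let $\mathfrak M(E)$ be the family of maximal shards among those with
interior contained in $E$. Fix an integer $M\ge1$. A function $a$ is an {\it atom}
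if there are an open set $E$ of finite measure and functions $a_R,b_R\in L^2(\NN)$,
$R\in\mathfrak M(E)$, such that
\begin{itemize}
\item[(i)] $a_R=\triangle_1^M\triangle_2^M\triangle_3^Mb_R$ and
 $\operatorname{supp}b_R\subset R^*$;
\item[(ii)] for all signs $\epsilon_R=\pm1$, the series $\sum_R\epsilon_Ra_R$
 converges in $L^2(\NN)$ and its sum has norm at most $|E|^{-1/2}$;
\item[(iii)] $a=\sum_Ra_R$.
\end{itemize}
As in \cite{CCLLO}, the derivatives in (i) are distributional.

\begin{thm}\label{thm:main}
For $\mu=1,2,3$, suppose that $\varphi^{(\mu)}\in L^1(\HH_\mu)$ has a w-inverse
$\psi^{(\mu)}=\widetilde\triangle_\mu^M\dot\psi^{(\mu)}$, where $\dot\psi^{(\mu)}$
is smooth and vanishes outside $B_\mu(1)$. Then every $f\in\Har$ can be written as
$f=\sum_\ell\lambda_\ell a_\ell$, where the $a_\ell$ are atoms, the series converges
absolutely in $L^1(\NN)$, and
\begin{equation}\label{eq:main}
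 \|f\|_{\Har}\le\sum_\ell|\lambda_\ell|\le C\|f\|_{\Har}.
\end{equation}
The constant $C$ depends only on $\NN$, $M$ and the functions $\dot\psi^{(\mu)}$.
\end{thm}

\begin{rem}
(1) This contains \cite[Theorem 1.5]{WW}, since the Poisson bounded functions
assumed there are smooth and integrable. The w-invertibility of $\dot\psi^{(\mu)}$
is not needed. As in that theorem, \eqref{eq:main} concerns the decomposition being
constructed; nothing is asserted about the area function of an arbitrary atom.

(2) In \cite{WW} the geometry is worked out for $r_1>r_2$. We read the formula
printed there for $r_1\le r_2$ as its mirror image, which is what the comparison of
tubes with projected balls in that paper requires.
\end{rem}

The proof in \cite{WW} follows the Chang-Fefferman scheme, as adapted in
\cite{CCLLO}; for recent uses of this scheme see \cite{He,LHZ}. One partitions
$\NN_+$ into tents over shards, sorts the shards by their density in two consecutive
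level sets of the area function, and enlarges these level sets. The resulting
particles are estimated by a tri-parameter Littlewood-Paley theorem, deduced from
vector-valued inequalities. Finally a lemma from \cite{CCLLO} regroups them along
maximal shards. The argument is written for $f\in L^2(\NN)\cap\Har$.

We work with a single function instead. Let $S=\mathcal Au$, and let $m(\bh,\br)$ be
the {\it harmonic mean} of $S$ over $T(\bh,\br)$. Tonelli's theorem and Jensen's
inequality give
\[
 \int_{\NN_+}\frac{|u|^2}m\,d\nu=\|S\|_1,\qquad\quad
 \sqrt{m(\bh,\br)}\le\frac1{|T(\bh,\br)|}\int_{T(\bh,\br)}\sqrt S .
\]
Each set $\{2^\ell<m\le2^{\ell+1}\}$ yields one atom. The identity controls the $L^2$
norms of these pieces, and the inequality controls their supports. The only other
$L^2$ estimate is an integration by parts, which uses the given form of
$\psi^{(\mu)}$. Shards enter no estimate. They appear at the very end, as labels for
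the particles, and we cut directly along the maximal ones.

Several ingredients have a history. Decomposing $u$ first and applying a synthesis
operator afterwards is the tent space method of Coifman-Meyer-Stein \cite{CMS}.
Dividing $u$ by a mean of its area function is the idea behind the factorization of
one-parameter tent spaces by Cohn-Verbitsky \cite{CV} (see also \cite{Hu}), and
division by the square function occurs in the martingale proof of Fefferman's
inequality \cite{Ga}. Iteration along the three subgroups is taken from \cite{WW},
and Proposition \ref{prop:synthesis} is a standard almost orthogonality argument. No
result of these papers is used. Beyond basic real and functional analysis, we quote
only the Hardy-Littlewood maximal theorem on $L^2(\HH_\mu)$.

Here is the plan. In Section 2 we bound averages over tubes by an iterated maximal
function. Section 3 contains the decomposition by harmonic means. In Section 4 we
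estimate the synthesis operator and recover $f$ from the pieces. In Section 5 we
describe the shards and check that the pieces are multiples of atoms.

\section{Lifting and tubes}

\subsection{Operators along the Heisenberg subgroups}
The subgroups $\tau_\mu(\HH_\mu)$ commute with each other, and
$\pi(x_1,x_2,x_3)=\tau_1(x_1)\tau_2(x_2)\tau_3(x_3)$. For $H\in L^1(\HH_\mu)$, put
\begin{gather*}
 F*_\mu H(\bg)=\int_{\HH_\mu}F(\bg\tau_\mu(x)^{-1})H(x)\,dx,\\
 \mathcal M_\mu F(\bg)=\sup_{r>0}\frac1{|B_\mu(r)|}\int_{B_\mu(r)}|F(\bg\tau_\mu(x))|\,dx .
\end{gather*}
Then $\|F*_\mu H\|_p\le\|F\|_p\|H\|_1$ and $(F*_\mu H)*_\mu H'=F*_\mu(H*H')$, and
convolutions along different subgroups commute. By \eqref{eq:phi} and Fubini's
theorem,
\begin{equation}\label{eq:factor}
 F*\varphi_\br=F*_1\varphi^{(1)}_{r_1}*_2\varphi^{(2)}_{r_2}*_3\varphi^{(3)}_{r_3}.
\end{equation}

Let $W_\mu\subset\NN$ be the subspace $\{\bz_\mu=0,\,t_\mu=0\}$ for $\mu=1,2$, and
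let $W_3=\{\bz_3=0,\,t_2=0\}$. The map $(w,x)\mapsto w\tau_\mu(x)=w+\tau_\mu(x)$ is a
measure preserving linear bijection from $W_\mu\times\HH_\mu$ to $\NN$. Thus
\begin{equation}\label{eq:cosets}
 L^2(\NN)=L^2(W_\mu;L^2(\HH_\mu)).
\end{equation}
In these coordinates $*_\mu$ and $\mathcal M_\mu$ act on $x$ alone, as the usual
convolution and Hardy-Littlewood maximal operator of $\HH_\mu$. The latter is bounded
on $L^2(\HH_\mu)$ \cite[Chapter I, \S3, Theorem 1]{St}. Hence the {\it iterated
maximal operator} $\mathcal M=\mathcal M_1\mathcal M_2\mathcal M_3$ is bounded on
$L^2(\NN)$.

\subsection{Averages over tubes}
Put $\tilde B_\br=\prod_\mu B_\mu(r_\mu)$ and $V_\br=\pi(\tilde B_\br)$. The sets
$V_\br$ and $T(\bo,\br)$ are open and invariant under $\bg\mapsto\bg^{-1}=-\bg$, and
$|V_{c\br}|=c^{2N+4}|V_\br|$ for $c>0$. Let $n=\max_\mu n_\mu$ and $\gamma=3\sqrt n$.
Since $|\Phi_\mu|\le4nr^2$ for two points of $B_\mu(r)$, we have
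\begin{equation}\label{eq:product}
 \tilde B_\br\tilde B_\br\subset\tilde B_{\gamma\br},\qquad
 V_\br V_\br\subset V_{\gamma\br}.
\end{equation}
Moreover,
\begin{equation}\label{eq:tube}
 V_\br\subset T(\bo,\sqrt2\,\br),\qquad T(\bo,\br)\subset V_{\sqrt2\,\br}.
\end{equation}
To see this, let $r_1\ge r_2$ by symmetry. The first inclusion is the triangle
inequality. For the second, write $(\bz,\bt)$ as $\pi(\bz,t_1-t_2,0,t_2)$ if
$r_3\ge r_2$, and as $\pi(\bz,t_1,t_2,0)$ otherwise.

Denote by $\langle F\rangle_{\bh,\br}$ the average of a Borel function
$F:\NN\to[0,\infty]$ over $T(\bh,\br)$.

\begin{lem}\label{lem:average}
For $K\ge2$ there is a constant $C_K$, depending only on $K$ and $\NN$, such that
$\langle F\rangle_{\bh,\br}\le C_K\mathcal MF(\bg)$ whenever $\bg\in\bh V_{K\br}$.
\end{lem}

\begin{proof}
Let $A_\bs F(\bg)=|\tilde B_\bs|^{-1}\int_{\tilde B_\bs}F(\bg\pi(x))\,dx$, so that
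$A_\bs F\le\mathcal MF$ for every $\bs$. Take $\bs=\gamma K\br$. By
\eqref{eq:product} and \eqref{eq:tube},
$T(\bh,\br)\subset\bg V_\bs\subset\bg V_{\gamma\bs}\pi(x)$ for each
$x\in\tilde B_\bs$. Integrate $F$ over these sets and average in $x$ to get
\[
 \int_{T(\bh,\br)}F\le\int_{\bg V_{\gamma\bs}}A_\bs F(\bg')\,d\bg' .
\]
Here $\bg'=\bg\pi(y)$ with $y\in\tilde B_{\gamma\bs}$. As
$y\tilde B_\bs\subset\tilde B_{\gamma^2\bs}$, we have
$A_\bs F(\bg')\le\gamma^{4N+12}A_{\gamma^2\bs}F(\bg)$. Finally,
$|V_{\gamma\bs}|\le(\sqrt2\gamma^2K)^{2N+4}|T(\bo,\br)|$ by \eqref{eq:tube}.
\end{proof}

\section{Harmonic means of the area function}

The following proposition is the main step. Norms of functions on $\NN_+$ are taken
with respect to $\nu$.

\begin{prop}\label{prop:harmonic}
Let $K\ge2$ and $\mathcal Au\in L^1(\NN)$. There are disjoint Borel sets
$\Omega_\ell\subset\NN_+$, $\ell\in\mathbb Z$, such that the functions and open sets
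\[
 u_\ell=u\one_{\Omega_\ell},\qquad
 E_\ell=\bigcup_{(\bh,\br)\in\Omega_\ell}\bh V_{K\br}
\]
satisfy $u=\sum_\ell u_\ell$ a.e., $\|u_\ell\|_2<\infty$, $|E_\ell|<\infty$ and
\begin{equation}\label{eq:coefficients}
 \|\mathcal Au\|_1\le\sum_\ell|E_\ell|^{1/2}\|u_\ell\|_2\le C\|\mathcal Au\|_1,
\end{equation}
where $C$ depends only on $K$ and $\NN$.
\end{prop}

\begin{proof}
Write $S=\mathcal Au$. We use the conventions $1/0=\infty$, $1/\infty=0$ and
$0\cdot\infty=0$. Since $\bh\in T(\bg,\br)$ if and only if $\bg\in T(\bh,\br)$,
Tonelli's theorem gives
\begin{equation}\label{eq:Tonelli}
 \int_{\NN_+}|u(\bh,\br)|^2\langle F\rangle_{\bh,\br}\,d\nu=\int_\NN S^2F
\end{equation}
for every Borel function $F:\NN\to[0,\infty]$. Define
\[
 m(\bh,\br)=\langle1/S\rangle_{\bh,\br}^{-1},\qquad
 \Omega_\ell=\{2^\ell<m\le2^{\ell+1}\}.
\]
With $F=1/S$, \eqref{eq:Tonelli} reads $\int|u|^2m^{-1}d\nu=\|S\|_1$. In particular
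$u=0$ a.e.\ on $\{m=0\}$. Also $m<\infty$ everywhere, because $S<\infty$ a.e. Hence
$u=\sum_\ell u_\ell$ a.e., and
\begin{equation}\label{eq:energy}
 \sum_\ell2^{-\ell}\|u_\ell\|_2^2\le2\|S\|_1 .
\end{equation}

If $(\bh,\br)\in\Omega_\ell$ and $\bg\in\bh V_{K\br}$, Jensen's inequality for the
convex function $t^{-1/2}$ and Lemma \ref{lem:average} give
\[
 2^{\ell/2}<\langle1/S\rangle_{\bh,\br}^{-1/2}\le\langle\sqrt S\rangle_{\bh,\br}
 \le C_K\mathcal M(\sqrt S)(\bg).
\]
Summing a geometric series, we find
$\sum_\ell2^\ell\one_{E_\ell}\le2C_K^2\big(\mathcal M(\sqrt S)\big)^2$, and so
\begin{equation}\label{eq:size}
 \sum_\ell2^\ell|E_\ell|\le2C_K^2\|\mathcal M(\sqrt S)\|_2^2\le C\|S\|_1 .
\end{equation}
The upper bound in \eqref{eq:coefficients} follows from \eqref{eq:energy},
\eqref{eq:size} and the Cauchy-Schwarz inequality.

For the lower bound, note that $S\le\sum_\ell\mathcal Au_\ell$. The function
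$\mathcal Au_\ell$ vanishes outside $E_\ell$ by \eqref{eq:tube}, and
$\|\mathcal Au_\ell\|_2=\|u_\ell\|_2$ by \eqref{eq:Tonelli} for $u_\ell$ and $F=1$.
Thus $\|\mathcal Au_\ell\|_1\le|E_\ell|^{1/2}\|u_\ell\|_2$.
\end{proof}

\section{The synthesis operator and the reproducing formula}

From now on the hypotheses of Theorem \ref{thm:main} are in force.

\subsection{The synthesis operator}
For $H\in C_c^\infty(\HH_\mu)$, a change of variables gives
$(F*_\mu H)(\bg\tau_\mu(y))=\int F(\bg\tau_\mu(x)^{-1})H(xy)\,dx$. Hence
$X_{\mu j}(F*_\mu H)=F*_\mu Y_{\mu j}H$, and by homogeneity
\begin{equation}\label{eq:derivative}
 F*_\mu(\widetilde\triangle_\mu^MH)_r=r^{2M}\triangle_\mu^M(F*_\mu H_r).
\end{equation}
Let $\NN_k=\NN\times[1/k,k]^3$. For $v\in L^1(\NN_+)$ or $v\in L^2(\NN_+)$ vanishing
outside some $\NN_k$, write $v_\br=v(\cdot,\br)$ and define the {\it synthesis
operator} by
\[
 \Pi v=\int_{\mathbb R_+^3}v_\br*\psi_\br\,\dr .
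\]
Clearly $\|\Pi v\|_1\le C\|v\|_1$.

\begin{prop}\label{prop:synthesis}
$\Pi$ extends to a bounded operator from $L^2(\NN_+)$ to $L^2(\NN)$.
\end{prop}

\begin{proof}
Consider the inner product $(v_\br*\psi_\br,v_\bs*\psi_\bs)$, with both entries
factored as in \eqref{eq:factor}. The three convolutions commute, so
\eqref{eq:derivative} applies to each of them. If $r_\mu\le s_\mu$, move
$\triangle_\mu^M$ from the first entry to the second. This replaces
$\psi^{(\mu)}_{r_\mu}$ by $\dot\psi^{(\mu)}_{r_\mu}$ and $\psi^{(\mu)}_{s_\mu}$ by
$(\widetilde\triangle_\mu^M\psi^{(\mu)})_{s_\mu}$, and produces the factor
$(r_\mu/s_\mu)^{2M}$. If $r_\mu>s_\mu$, move it the other way. All the kernels on
$\NN$ that occur are in $C_c^\infty$, so these identities hold for compactly
supported $v_\br,v_\bs$, and then for all $v_\br,v_\bs\in L^2(\NN)$ by density. Since
dilation preserves the $L^1$ norms of the kernels, doing this for $\mu=1,2,3$ gives
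\[
 |(v_\br*\psi_\br,v_\bs*\psi_\bs)|\le
 C\prod_{\mu=1}^3\min\left(\frac{r_\mu}{s_\mu},\frac{s_\mu}{r_\mu}\right)^{2M}
 \left(\|v_\br\|_2^2+\|v_\bs\|_2^2\right).
\]
Integrate in $\br$ and $\bs$. As $\int_0^\infty\min(t,1/t)^{2M}\frac{dt}t=1/M$, we
get $\|\Pi v\|_2^2\le2CM^{-3}\|v\|_2^2$ on a dense subspace.
\end{proof}

Fix $C_0\ge1$ such that $\|\Pi v\|_2\le C_0\|v\|_2$ for all $v\in L^2(\NN_+)$.

\subsection{The reproducing formula in $L^1(\NN)$}

\begin{prop}\label{prop:reproducing}
Let $f\in\Har$, and let $u_\ell$ and $E_\ell$ be given by Proposition
\ref{prop:harmonic} for $u(\bh,\br)=f*\varphi_\br(\bh)$. Then
$f=\sum_\ell\Pi u_\ell$, with absolute convergence in $L^1(\NN)$.
\end{prop}

\begin{proof}
Let $P_kF=\int_{[1/k,k]^3}F*\varphi_\br*\psi_\br\,\dr$, which is a right convolution
with an integrable function. By \eqref{eq:factor}, $P_k$ is the product of the three
truncated operators in \eqref{eq:w-inverse}, acting along their subgroups. Each of
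these is bounded on $L^2(\HH_\mu)$ uniformly in $k\in\mathbb N$, by the
Banach-Steinhaus theorem. So it tends strongly to the identity on $L^2(\NN)$, by
\eqref{eq:cosets} and dominated convergence. Therefore $P_kF\to F$ in $L^2(\NN)$ for
every $F\in L^2(\NN)$.

Since $\psi_\br$ vanishes outside $V_\br$, the function $\Pi(u_\ell\one_Z)$ vanishes
a.e.\ outside $E_\ell$ for every Borel set $Z\subset\NN_+$. Hence
\begin{equation}\label{eq:L1}
 \|\Pi(u_\ell\one_Z)\|_1\le C_0|E_\ell|^{1/2}\|u_\ell\one_Z\|_2 .
\end{equation}
By \eqref{eq:coefficients}, the series $f'=\sum_\ell\Pi u_\ell$ converges absolutely
in $L^1(\NN)$. Since $u\one_{\NN_k}\in L^1(\NN_+)$, we also have
$P_kf=\Pi(u\one_{\NN_k})=\sum_\ell\Pi(u_\ell\one_{\NN_k})$. Thus \eqref{eq:L1} and
dominated convergence give
\[
 \|f'-P_kf\|_1\le C_0\sum_\ell|E_\ell|^{1/2}\|u_\ell\one_{\NN_+\setminus\NN_k}\|_2
 \longrightarrow0 .
\]
For $\eta\in C_c(\NN)$ we have $\eta*f\in L^2(\NN)$. The sequence
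$\eta*P_kf=P_k(\eta*f)$ therefore tends to $\eta*f'$ in $L^1$ and to $\eta*f$ in
$L^2$. Letting $\eta$ run through an approximate identity, we get $f'=f$.
\end{proof}

\section{Shards and atomic decomposition}

\subsection{Maximal shards}\label{sec:shards}
We write the definition of \cite[Section 6.2]{WW} in coordinates. Fix an integer
$\kappa\ge1$ and Borel functions $\theta_\mu$ on $[0,1)^{2n_\mu}$ with
$|\theta_\mu|\le2^{\kappa-1}$, $\mu=1,2$. In \cite{WW}, $\theta_\mu$ is the bounded
function $f_o$ whose graph is the bottom of a fractal tile, and $\kappa$ is chosen so
that $|f_o|<2^{\kappa-10}$. Its particular form is irrelevant here.

Let $\bj\in\mathbb Z^3$ with $j_1>j_2$; for $j_1\le j_2$ the indices $1$ and $2$ are
interchanged, as for tubes. Put
\[
 \Box_\bj^+=\prod_{\mu=1}^3[0,2^{j_\mu})^{2n_\mu},\qquad
 \alpha=2^\kappa4^{j_1},\qquad\beta=2^\kappa4^{\max(j_2,j_3)} .
\]
If $\beta\le\alpha$, let $L=2\alpha$ and $D_\bj=[-\alpha,\alpha)\times[-\beta,\beta)$.
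(We include here the case $\beta=\alpha$; ties among the $j_\mu$ are left implicit in
\cite{WW}.) If $\beta>\alpha$, let $L=6\alpha$ and
\[
 D_\bj=\bigcup_{i\in2\mathbb Z,\ -\beta\le i\alpha<\beta}
 \Big((i\alpha,i\alpha)+[-3\alpha,3\alpha)\times[-\alpha,\alpha)\Big).
\]
The {\it basic shard} of scale $\bj$ is
\[
 \mathcal R_o^\bj=\left\{(\bz,\bt);\ \bz\in\Box_\bj^+,\
 \bt\in\big(4^{j_1}\theta_1(2^{-j_1}\bz_1),\,4^{j_2}\theta_2(2^{-j_2}\bz_2)\big)+D_\bj\right\},
\]
and the {\it shards of scale $\bj$} are the sets $\bg\mathcal R_o^\bj$ with
$\bg\in\prod_\mu2^{j_\mu}\mathbb Z^{2n_\mu}\times L\mathbb Z\times2\beta\mathbb Z$.

The shards of scale $\bj$ partition $\NN$. Indeed, the projection of $D_\bj$ to the
$t_2$-axis is a half-open interval of length $2\beta$, and its nonempty horizontal
sections are half-open intervals of length $L$. So for a given $\bh$, the condition
$\bg^{-1}\bh\in\mathcal R_o^\bj$ can be solved uniquely for the $\bz$-, $t_2$- and
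$t_1$-coordinates of $\bg$, in this order.

On $\mathcal R_o^\bj$ we have $|t_1-t_2|\le5\alpha$ and $|t_2|\le3\beta$. Hence, with
$2^{\bj+\sigma}=(2^{j_\mu+\sigma})_{\mu=1}^3$, every large integer $\sigma$ satisfies
\begin{equation}\label{eq:sigma}
 2^\sigma>8\sqrt n,\qquad
 \mathcal R_o^\bj\subset T(\bo,2^{\bj+\sigma})\quad\text{for all }\bj .
\end{equation}
Both conditions are imposed on $\sigma$ in \cite{WW}. Fix any such $\sigma$,
depending only on $\NN$. The {\it enlargement} of $R=\bg\mathcal R_o^\bj$ is
$R^*=T(\bg,2^{\bj+2\sigma})$. We also use the {\it box}
$\widehat R=R\times\prod_\mu(0,2^{j_\mu}]\subset\NN_+$, and we set
$K=2^{\sigma+2}\gamma$.

\begin{lem}\label{lem:shards}
{\rm(1)} If $R$ is a shard of scale $\bj$, the closure of $RV_{2^\bj}$ lies in $R^*$.

{\rm(2)} If $E$ is open, $|E|<\infty$ and $\bh V_{K\br}\subset E$, then
$(\bh,\br)\in\widehat R$ for some $R\in\mathfrak M(E)$.
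\end{lem}

\begin{proof}
For a scale $\bj$ put $\bs=\sqrt2\cdot2^{\bj+\sigma}$, so that
$\mathcal R_o^\bj\subset V_\bs$ by \eqref{eq:sigma} and \eqref{eq:tube}.

(1) If $R=\bg\mathcal R_o^\bj$, then
$RV_{2^\bj}\subset\bg V_{\gamma\bs}\subset T(\bg,2\gamma\,2^{\bj+\sigma})$, and
$2\gamma=6\sqrt n<2^\sigma$.

(2) Choose $\bj$ with $2^{j_\mu-1}<r_\mu\le2^{j_\mu}$, and the shard
$R_0=\bg\mathcal R_o^\bj$ containing $\bh$. Then $\bg\in\bh V_\bs$, and so
$R_0\subset\bh V_{\gamma\bs}\subset\bh V_{K\br}\subset E$. Consider all shards
$R\supset R_0$ with interior in $E$. By projection to $\mathbb C^N$, the scale $\bj'$
of such a shard satisfies $j'_\mu\ge j_\mu$ for each $\mu$. Since
$\mathcal R_o^{\bj'}$ contains the cuboid
$\Box_{\bj'}^+\times\{|t_1|<4^{j_1'},\,|t_2|<4^{j_2'}\}$, we also have
$4^{j_1'+j_2'}|\Box_{\bj'}^+|\le|E|$. So only finitely many scales occur, each at
most once. A maximal member $R$ of this finite family belongs to $\mathfrak M(E)$,
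and $(\bh,\br)\in\widehat R$.
\end{proof}

\subsection{Atomic decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:harmonic} to $u(\bh,\br)=f*\varphi_\br(\bh)$, with $K$ as
in Lemma \ref{lem:shards}. Discard the indices $\ell$ with $u_\ell=0$ a.e., and put
\[
 \lambda_\ell=C_0|E_\ell|^{1/2}\|u_\ell\|_2,\qquad
 a_\ell=\lambda_\ell^{-1}\Pi u_\ell .
\]
Then \eqref{eq:main} follows from \eqref{eq:coefficients}, and
$f=\sum_\ell\lambda_\ell a_\ell$ by Proposition \ref{prop:reproducing}. It remains to
check that $a_\ell$ is an atom associated to $E_\ell$.

By Lemma \ref{lem:shards} (2), the countably many boxes $\widehat R$,
$R\in\mathfrak M(E_\ell)$, cover $\Omega_\ell$. Enumerate them, and assign each point
of $\Omega_\ell$ to the first box containing it. This splits $\Omega_\ell$ into
disjoint Borel sets $\Omega_{\ell,R}\subset\widehat R$. Put
\[
 v_R=\lambda_\ell^{-1}u\one_{\Omega_{\ell,R}},\qquad a_R=\Pi v_R .
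\]
The $v_R$ live on disjoint sets. So for any signs, $\sum_R\epsilon_Rv_R$ converges in
$L^2(\NN_+)$ to a function of norm
$\lambda_\ell^{-1}\|u_\ell\|_2=C_0^{-1}|E_\ell|^{-1/2}$. Applying $\Pi$, we obtain
(ii) and (iii).

For (i), let $R$ have scale $\bj$, and define
\[
 b_R=\int_{\mathbb R_+^3}(r_1r_2r_3)^{2M}\,v_R(\cdot,\br)*\dot\psi_\br\,\dr .
\]
Only $\br\in\prod_\mu(0,2^{j_\mu}]$ contribute, and $(r_1r_2r_3)^{2M}$ is square
integrable on this set with respect to $\dr$. Hence the integral converges absolutely
in $L^2(\NN)$, by the Cauchy-Schwarz inequality. It vanishes outside $RV_{2^\bj}$, so
$\operatorname{supp}b_R\subset R^*$ by Lemma \ref{lem:shards} (1). If $b_{R,k}$ is the
same integral taken over $[1/k,k]^3$, then \eqref{eq:factor} and
\eqref{eq:derivative} give
\[
 \triangle_1^M\triangle_2^M\triangle_3^Mb_{R,k}=\Pi(v_R\one_{\NN_k}).
\]
As $k\to\infty$, we have $b_{R,k}\to b_R$ and $\Pi(v_R\one_{\NN_k})\to a_R$ in
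$L^2(\NN)$. Therefore $a_R=\triangle_1^M\triangle_2^M\triangle_3^Mb_R$, and $a_\ell$
is an atom.
\end{proof}

\end{document}
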